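\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ASL}{\operatorname{ASL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The rate of equidistribution of orthogonal grids]{The rate of equidistribution of integer points on spheres and their orthogonal grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aka, Einsiedler and Shapira proved that the directions of the primitive vectors of length $\sqrt D$ in $\bZ^d$ equidistribute jointly with their orthogonal grids. We determine the rate in high dimensions. For every $D$, and for test functions with bounded derivatives, the error is $O(D^{-1/2+C/d})$ with an absolute constant $C$. This is optimal up to the value of $C$.
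\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge4$ and put $n=d-1$. Let $\bS^{d-1}(D)$ be the set of primitive $v\in\bZ^d$ with $|v|^2=D$, which we assume to be nonempty. Such a vector has a direction $v/|v|\in\bS^{d-1}$ and an orthogonal lattice $\Lambda_v=\bZ^d\cap v^\perp$ of covolume $\sqrt D$. Any $w\in\bZ^d$ with $\ip wv=1$ projects to the same point of the torus $v^\perp/\Lambda_v$. Rescaling to covolume one and forgetting rotations, we obtain from $\Lambda_v$ and this marked point the \emph{orthogonal grid}
\[
[\Delta_v]\in\cY_n=\SO_n(\bR)\backslash\ASL_n(\bR)/\ASL_n(\bZ).
\]
Let $\tilde\nu_D$ be the average over $v\in\bS^{d-1}(D)$ of the point masses at $(v/|v|,[\Delta_v])$, and let $\mathsf m$ be the uniform probability measure on $\bS^{d-1}\times\cY_n$. Refining Linnik's problem and a question of Maass \cite{Ma}, Aka, Einsiedler and Shapira conjectured that
\begin{equation}\label{conv}
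\tilde\nu_D\longrightarrow\mathsf m\qquad\text{as }D\to\infty .
\end{equation}
They proved this for $d\ge6$, and for $d=4,5$ when $D$ is prime to a fixed odd prime $p$ \cite[Theorem 1.2]{AES}. The congruence condition serves only to make $v^\perp$ isotropic over $\mathbb Q_p$. This is in fact automatic, as the sum of four squares has a totally isotropic plane there; compare Bersudsky and Shapira \cite[\S4.5]{BS}, who treat more general quadratic forms.

These proofs rest on measure rigidity and give no rate. For $d=4,5$, Einsiedler, R\"uhr and Wirth \cite{ERW} obtained a power saving with an unspecified exponent for the lattices without their marked points, using the method of \cite{EMMV}. The more general effective theorem of \cite{ELMW} concerns compact quotients. Error terms are also known if one averages over all $D$ up to a bound \cite{HK}. The case $d=3$ is of a different nature; see \cite{AES3,Kh,BBR}.

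For a function $F$ on $\bS^{d-1}\times\cY_n$ let $\|F\|_{C^N}$ be the supremum of its derivatives of order at most $N$, taken along fixed bases of the Lie algebras of $\SO_d(\bR)$ and $\ASL_n(\bR)$ acting on the left. No weight is placed on the cusp, and $F$ need not have compact support. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $C$ such that for every $d\ge4$ there is $N$ with
\[
|\tilde\nu_D(F)-\mathsf m(F)|\ll_d D^{-\frac12+\frac Cd}\,\|F\|_{C^N}
\]
for all $D$ and all $F$.
\end{thm}

Neither the number $\frac12$ nor the order of the loss $C/d$ can be improved.

\begin{thm}\label{lower}
Let $d\ge4$. If $|\tilde\nu_D(F)-\mathsf m(F)|\ll D^{-\kappa}\|F\|_{C^N}$ for some $N$ and all $D$ and $F$, then $\kappa\le\frac12-\frac1{4d+4}$.
\end{thm}

Thus the best exponent $\kappa_d$ in \eqref{conv} satisfies $\frac12-\kappa_d\asymp\frac1d$. We do not determine $\kappa_d$ exactly. Nor have we computed $C$, and Theorem \ref{main} has content only for $d>2C$.

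The proof uses no dynamics and no automorphic forms. It combines Poisson summation, Siegel's mass formula, a large sieve on discriminant groups and the circle method. Sorting Fourier modes on a unipotent radical by their rank is an idea of Howe \cite{Ho}. We expand along the torus fibre as in Str\"ombergsson \cite{St}, and count sublattices by reduced bases as in Schmidt \cite{Sch}.

\section{Notation and organization of the paper}

We put $K=D^{1/n}$, $E=K^{1/d^3}$, $e(x)=e^{2\pi ix}$ and $\ell_+=\max(1,\ell)$. Implied constants may depend on $d$, except that \emph{a constant implied in an exponent of $K$ is absolute}. We write $A\lesssim B$ for $|A|\ll K^{O(1)}B$, and $A\approx B$ for $A\lesssim B\lesssim A$. Thus $E^{O(d^2)}\lesssim1$, and powers of $\log D$ are $\lesssim 1$. If $\ell\approx1$, then $\ell^d$ need not be $\lesssim1$, and such powers will always be displayed. Until \S\ref{sec:lower} we assume that $d$ exceeds a large absolute constant, as Theorem \ref{main} is otherwise trivial, and that $D$ is large.

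Lattices are Euclidean and oriented, and bases are positive. A basis is viewed as a matrix, defined up to a rotation on the left. For a lattice $V$ of rank $k$ and covolume $\delta$, and for a positive vector or diagonal matrix $\sigma$, let
\[
\alpha(V)=\max_{U\subset V}\frac{\delta^{\operatorname{rk}U/k}}{\operatorname{covol}U},\qquad
\fm(\sigma)=\prod_{a<b}\min\Bigl(\frac{\sigma_a}{\sigma_b},\frac{\sigma_b}{\sigma_a}\Bigr).
\]
The dual lattice has $\alpha(V^*)=\alpha(V)$. If $\lambda=(\lambda_1,\dots,\lambda_k)$ are the successive minima, then $\alpha(V)\asymp\prod_i(\delta^{1/k}/\lambda_i)_+$ and $\fm(\lambda)\ll\alpha(V)^{-k}$.

A sum $\sum_v$ runs over the primitive vectors with $|v|^2=D$ in the lattice $V$ at hand. We write $V_v$ for $V$ with the metric in which $v$ is shrunk to length $1$ and $v^\perp$ is stretched by $K^{1/2}$. We write $V/v$ for the projection of $V_v$ to $v^\perp$. In particular $\bZ^d/v$ is the unimodular lattice dual to $K^{-1/2}\Lambda_v$.

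A function is \emph{admissible} if its derivatives up to an order $N=N(d)$ are $O(1)$. On a space of lattices, possibly with marked vectors, we differentiate by deforming the metric, that is, along the left action. Each step below may use up some derivatives, and every estimate is linear in the corresponding $C^N$ norm. A term is \emph{negligible} if it can be made smaller than any fixed power of $D$ by increasing $N$. The letter $P$ denotes an admissible function on a unit sphere, and $P(v)$ means $P(v/|v|)$.

If a summand depends smoothly on a parameter in a bounded region, we may expand it in an absolutely convergent Fourier series in that parameter. In each term the parameter enters only through a bounded factor. We call this \emph{separating} the parameter. For instance, fix once and for all an isometry $V_\bR\cong\bR^k$ for each isometry class of lattices $V$. If $V$ is embedded in a larger space carrying a function $P$, then separating the embedding replaces $P|_V$ by a function that does not depend on the embedding.

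In \S\ref{sec:blocks} we state a cancellation theorem for certain sums over bases and collect the tools for its proof, which occupies \S\ref{sec:proof}. Theorem \ref{main} is deduced from it in \S\ref{sec:deduce}. Theorem \ref{lower} is proved in \S\ref{sec:lower}.

\section{Cancellation in blocks}\label{sec:blocks}

A positive diagonal matrix $\sigma$ is \emph{moderate} if $\prod_i\max(\sigma_i,\sigma_i^{-1})\lesssim1$. A \emph{block} of rank $m$ is a pair $(\Phi,s)$ with the following properties.
\begin{enumerate}
\item[(i)] $\Phi$ is an admissible left $\SO_m(\bR)$-invariant function on $\GL_m^+(\bR)$, supported in a compact set depending only on $d$.
\item[(ii)] $s$ is upper triangular with moderate diagonal $\sigma$, and its off-diagonal entries vanish outside the first row.
\item[(iii)] For some $a\in\{1,2\}$ and all $g$ we have $\int_\bR\Phi(g(1+tE_{am}))\,dt=0$, where $E_{am}$ is the elementary matrix.
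\end{enumerate}

\begin{thm}\label{block}
There is $\epsilon=\epsilon(d)>0$ such that for every block of rank $n$ and every $h\in\bZ$ with $|h|\sigma_1\le D^\epsilon$,
\begin{equation}\label{blocksum}
\sum_{v\in\bS^{d-1}(D)}P(v)\sum_g e\Bigl(\frac{h\ip{x_1}v}D\Bigr)\Phi(gs^{-1})\lesssim\fm(\sigma)^{-1}D^{-1/2}D^{d/2-1}.
\end{equation}
Here $g$ runs over the bases of $\bZ^d/v$, and $x_1\in\bZ^d$ lifts the first vector of $g$.
\end{thm}

\subsection{Where the saving comes from}
We group the terms by the sublattice $V$ spanned by $v$ and the first $\lfloor d/5\rfloor$ vectors of $g$. Poisson summation over the ways of gluing the other vectors to $V$ gives a sum over integer matrices $M$, and (iii) removes $M=0$. The inner sum over $v\in V$ then depends only on a Gram matrix. By positivity we may replace the sublattices of $\bZ^d$ by all integral lattices. In that family, orthogonality of the characters of $V^*/V$ saves $D^{-1/4}$ for each unit of the rank of $M$. If $M$ has rank one, we repeat the argument in a hyperplane of $V$. This saves a second factor $D^{-1/4}$, apart from one explicit term, which the circle method handles.

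\subsection{Facts on lattices}

\begin{lem}\label{gon}
Let $V$ have rank $k\ge2$ and covolume $\delta$.
\begin{enumerate}
\item[(a)] A ball of radius $\eta$ contains $\ll\alpha(V)(\eta^k/\delta)_+$ points of $V$.
\item[(b)] If $s$ is upper triangular with diagonal $\sigma$, then $V$ has $\ll\fm(\sigma)^{-1}$ bases $g$ with $gs^{-1}$ in a given compact subset of $\GL_k^+(\bR)$. It has $\gg\fm(\sigma)^{-1}$ of them if $s=\sigma\asymp\lambda$ and the compact set is large enough.
\item[(c)] For $l\ge2$ and $A\ge1$, the number of sublattices $U\subset V$ of rank $l$ and covolume $\asymp\delta_1$ with $\alpha(U)\ge A$ is $\ll\alpha(V)^{2k}\delta_1^k\delta^{-l}A^{1-l}$.
\item[(d)] There are $\ll\delta^{k+1}$ isometry classes of integral lattices of rank $k$ and covolume $\asymp\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The count in (a) is $\ll\max_{0\le i\le k}\eta^i/(\lambda_1\cdots\lambda_i)$. Two bases as in (b) differ by an integer matrix $\gamma$ with $s\gamma s^{-1}$ bounded. In suitably ordered coordinates the map $\gamma\mapsto s\gamma s^{-1}$ is triangular with diagonal entries $\sigma_a/\sigma_b$, which gives the upper bound. For the lower bound, add to each vector of a reduced basis multiples of the preceding ones.

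For (c), fix the dyadic sizes $\lambda'$ of the minima of $U$ and count bases. By (a) and (b) there are $\ll\fm(\lambda')\prod_{i\le l}\alpha(V)(\lambda_i'^k/\delta)_+$ such $U$. Since $\prod_i(\delta^{1/k}/\lambda'_i)_+\ll\alpha(V)$, this is $\ll\alpha(V)^{2k}\delta_1^k\delta^{-l}\alpha(U)^{-l}$. Now sum over $\lambda'$. For (d), there are $\ll\prod_i\lambda_i^{2(k-i+1)}\asymp\delta^{k+1}\fm(\lambda)$ reduced Gram matrices with minima $\asymp\lambda$, and we sum again.
\end{proof}

We call $V$ \emph{regular} if it is integral of rank $k$ with $d/10\le k\le d$, has covolume $\delta\approx K^{(d-k)/2}$, and satisfies $\alpha(V)\lesssim1$. All minima of $V$ and $V^*$ are then $\approx1$. If $y\in V^*$ is primitive, $|y|\lesssim1$ and $k-1\ge d/10$, then $V\cap y^\perp$ has covolume $\delta|y|$ and is again regular. We put
\[
R_k=D^{k/2-1}K^{-(d-k)/2},\qquad\text{so that}\quad R_d=D^{d/2-1},\quad R_{k-1}\approx D^{-1/2}R_k .
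\]
For regular $V$, Lemma \ref{gon}(a) gives
\begin{equation}\label{balls}
\begin{aligned}
\#\{y\in V^*:|y|\ll E\ell K^{1/2}\}&\lesssim D^{1/2}\ell_+^k,\\
\#\{x\in V:|x|\ll E\ell K^{1/2}\}&\lesssim\ell_+^k\qquad\text{if }k\le d/2 .
\end{aligned}
\end{equation}

\begin{lem}\label{count}
Let $V$ be regular of rank $k$.
\begin{enumerate}
\item[(a)] Let $0\le\rho<k$, and let $y_1,\dots,y_\rho\in V^*$ be linearly independent of length $\lesssim1$. The number of $v\in V$ with $|v|^2=D$ and prescribed values $\ip{y_\nu}v$ is $\ll K^{O(\rho+1)}D^{-\rho/2}R_k$.
\item[(b)] If $C_1$ is a large enough absolute constant, the sum of $\alpha(V/v)^2$ over the $v$ with $\alpha(V/v)\ge K^{C_1}$ is $\ll D^{-10}R_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\rho=k-1$ there are at most two solutions, and the bound is trivial. Otherwise use coordinates in a reduced basis; the $i$-th is $\ll D^{1/2}/\lambda_i$. The linear conditions determine $\rho$ coordinates in terms of the others. Once we fix $k-\rho-2$ of those others, $v$ lies on a circle, which carries $\lesssim1$ lattice points by the divisor bound. The product of any $k-\rho-2$ minima is $\gg\delta K^{-O(\rho+1)}$, and (a) follows.

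(b) The dual of $V/v$ is homothetic to $V^*\cap v^\perp$, which has covolume $D^{1/2}/\delta$ and determines $\pm v$. By Lemma \ref{gon}(c) there are $\ll K^{O(k)}DR_kA^{2-k}$ vectors with $\alpha(V/v)\ge A$. Sum over dyadic $A$.
\end{proof}

\begin{lem}\label{siegel}
If $2m+3\le d$, a positive definite integral Gram matrix $T$ of size $m$ has $\ll(\det T)^{(d-m-1)/2}$ primitive representations in $\bZ^d$.
\end{lem}

\begin{proof}
The number in question is $\ll$ its weighted average over the genus of $\bZ^d$. By Siegel's formula \cite{Si1,Ki}, that average is a constant times $(\det T)^{(d-m-1)/2}$ times the product of the primitive local densities. By Hensel's lemma the density at $2$ is $O(1)$, and the density at an odd $p$ may be computed modulo $p$. Choose the $m$ vectors one at a time. Each lies on an affine quadric over $\mathbb F_p$ whose quadratic part has rank at least $d-2(m-1)\ge5$. Hence the density is at most $1+O(p^{-3/2})$.
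\end{proof}

We write $\bE_V$ for $\delta^{-k-1}$ times the sum over the isometry classes of regular lattices of rank $k$ and covolume $\asymp\delta$. Its total mass is $O(1)$ by Lemma \ref{gon}(d). We write $\bE_b$ for the average over $b\in V^*/V$, or over tuples of such elements.

A primitive $y\in V^*$ determines the lattice $W=V\cap y^\perp$ and a class $b'\in W^*/W$, namely the projection to $W_\bR$ of any $x\in V$ with $\ip yx=1$.

\begin{lem}\label{border}
If $\ell\approx1$ and $\mathcal H\ge0$, then
\[
\bE_V\sum_{y\ \mathrm{primitive},\ |y|\asymp\ell K^{1/2}}\mathcal H(W,b')\lesssim D^{1/2}\ell^k\,\bE_W\bE_{b'}\mathcal H(W,b').
\]
\end{lem}

\begin{proof}
The pair $(V,y)$ is determined up to isometry by $W$, $b'$ and $|y|$. As $|y|^{-2}+|b'|^2$ is an integer, there are $\lesssim1$ choices for $|y|$. The lattice $W$ has covolume $\asymp\delta\eta$, where $\eta=\ell K^{1/2}$. So the ratio of the normalizations is $\asymp(\delta\eta)^{k+2}\delta^{-k-1}\approx D^{1/2}\ell^k$.
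\end{proof}

\subsection{A large sieve on the discriminant group}

\begin{lem}\label{sieve}
Let $V$ be regular of rank $k\le d/2$, let $1\le\rho<k$, and let $\ell_1,\dots,\ell_\rho\approx1$. Let $Y$ run over the linearly independent tuples $(y_1,\dots,y_\rho)$ in $V^*$ with $|y_\nu|\ll E\ell_\nu K^{1/2}$. Then
\begin{equation}\label{ls1}
\bE_b\Bigl|\sum_Yc(Y)\,e\Bigl(\sum_\nu\ip{y_\nu}{b_\nu}\Bigr)\Bigr|^2\ll K^{O(\rho)}\prod_\nu(\ell_\nu)_+^k\sum_Y|c(Y)|^2 .
\end{equation}
If $c(Y)=\sum_va(v,Y)$, where $a(v,Y)=0$ unless all $\ip{y_\nu}v\lesssim1$, then
\begin{equation}\label{ls2}
\sum_Y|c(Y)|^2\ll K^{O(\rho)}D^{-\rho/2}R_k^2\max_v\sum_Y|a(v,Y)|^2 .
\end{equation}
\end{lem}

\begin{proof}
Two tuples give the same character of $(V^*/V)^\rho$ exactly when they are congruent modulo $V^\rho$. So \eqref{ls1} follows from orthogonality and \eqref{balls}. For \eqref{ls2} apply Cauchy--Schwarz to the sum over $v$. Then use Lemma \ref{count}(a), once for $\rho$ and once for $0$.
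\end{proof}

\subsection{The circle method}
Let $V$ be regular of rank $k$, with $k-1\ge d/10$, and of covolume $\delta$. Let $G$ be admissible and supported in a fixed compact subset of $(0,\infty)$. For $\eta\approx1$, an integer $t\lesssim1$ and $z\in V_\bR$, put
\[
\Sigma(z)=\sum_vP(v)\sum_{y\in V^*\text{ primitive},\ \ip yv=t}G(|y|/\eta)\,e(\ip yz).
\]

\begin{lem}\label{circle}
\begin{enumerate}
\item[(a)] If $k\le d/2$, $\ell\approx1$, and $h'$ is a positive integer with $h'\eta\ll E\ell K^{1/2}$, then $\bE_b|\Sigma(h'b)|\lesssim\ell_+^kD^{-1/2}R_k$.
\item[(b)] If $V=\bZ^d$, there is $\mathfrak c\lesssim D^{-1/2}R_d$, independent of $G$ and $\eta$, such that
\[
\Sigma(0)-\mathfrak c\int_0^\infty G(\varrho/\eta)\varrho^{d-2}\,d\varrho\lesssim D^{-1/2}R_d\,(1+D^{-1/2}\eta^d).
\]
\item[(c)] If $V=\bZ^d$ and $P$ has mean zero, then $\sum_vP(v)\ll D^{-1}R_d$.
\end{enumerate}
\end{lem}

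\begin{proof}
Extend $P$ to $w(x)=P(x)\chi(|x|)$, where $\chi$ is a bump function with $\chi(1)=1$. Fix $y$ and put $W=V\cap y^\perp$. We detect the primitivity of $v$ by $\sum_l\mu(l)1_{lV}(v)$. Truncating at $l\le T$ costs $O(D^{k/2}T^{1-k})$. We detect $|v|^2=D$ by an integral over $\theta\in\bR/\bZ$, which leaves sums of $w(v/\sqrt D)e(\theta|v|^2)$ over a coset of $lW$.

Write $\theta=a/q+\beta$ with $(a,q)=1$, $q\le D/T'$ and $|\beta|\le T'/(qD)$. The lattice $lW$ has a reduced Gram matrix with entries $\lesssim T^2$. If $q>T'$, we remove $w$ by Fourier inversion and apply Weyl differencing and \cite[Lemma 2.2]{Va}. This bounds the sum by
\[
\Bigl(\sum_{|i|\lesssim T^2\sqrt D}\min(\sqrt D,\|i\theta\|^{-1})\Bigr)^{(k-1)/2}\ll\bigl(K^{O(1)}T^2D/T'\bigr)^{(k-1)/2}.
\]
We choose $T$, and then $T'$, to be large absolute powers of $K$. Both errors are then $O(D^{-1}R_k)$.

The remaining $\theta$ have total measure $\lesssim1/D$. Fix such a $\theta$, fix $l$, and put $q_1=lq$ and $\Omega(v)=1_{lV}(v)e(a|v|^2/q)$. The function $w(v/\sqrt D)e(\beta|v|^2)$ varies on a scale $\gtrsim\sqrt D$. The hyperplane $\ip yv=t$ lies at distance $\lesssim1$ from the origin. So Poisson summation modulo $q_1W$ evaluates the sum over this hyperplane, with $e(a|v|^2/q)$ included, as
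\[
\frac{D^{(k-1)/2}}{\delta|y|}\Bigl(J\Bigl(\frac y{|y|}\Bigr)\sum_{c\bmod q_1}\bE_{v\in V/q_1V}\,\Omega(v)\,e\Bigl(\frac{c(\ip yv-t)}{q_1}\Bigr)+O(K^{O(1)}D^{-1/2})\Bigr).
\]
Here $J(\omega)=\int_{\omega^\perp}w(x)e(\beta D|x|^2)\,dx$. It is admissible on the sphere, since $e(\beta D|x|^2)$ is rotation invariant. The same argument on all of $\bZ^d$ proves (c), because $\int w(x)e(\beta D|x|^2)\,dx=0$ in that case.

Now sum over the $\lesssim1+\eta^k\delta$ vectors $y$. Put $G_1(y)=G(|y|)J(y/|y|)/|y|$. M\"obius inversion and Poisson summation give
\[
\sum_{y\text{ primitive}}G_1(y/\eta)e(\ip y{z'})=\sum_{l'\le T}\mu(l')\Bigl(\frac\eta{l'}\Bigr)^k\delta\sum_{x\in V}\widehat G_1\Bigl(\eta\Bigl(\frac x{l'}-z'\Bigr)\Bigr),
\]
as larger $l'$ do not occur when $T$ is large. We take $z'=z+cv/q_1$. As $x$ runs over $V$ and $v$ is averaged, the point $x/l'-cv/q_1$ runs over a lattice $p^{-1}V$, with an integer $p\lesssim1$. Each point receives the weight $(l'/p)^k$. Therefore
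\begin{equation}\label{resonance}
\Sigma(z)\lesssim D^{-1/2}R_k\Bigl(1+D^{-1/2}\eta^k\delta+\eta^k\delta\sum_{p\lesssim1}p^{-k}\sum_{x\in V}\bigl(1+\eta|x/p-z|\bigr)^{-2k}\Bigr).
\end{equation}

For (b), the terms with $x=0$ are multiples of $\eta^{d-1}\widehat G_1(0)$ and form the main term. The other terms contribute $\lesssim1$ to the last sum in \eqref{resonance}, including the factor $\eta^k\delta$. For (a), unfolding and Lemma \ref{gon}(a) give
\begin{align*}
\bE_b\sum_{x\in V}\bigl(1+\eta|x/p-h'b|\bigr)^{-2k}
&=\delta^{-2}\sum_{x\in V/ph'V}\ \sum_{b\in V^*}\Bigl(1+h'\eta\Bigl|b-\frac x{ph'}\Bigr|\Bigr)^{-2k}\\
&\lesssim\delta^{-2}(ph')^k\bigl((h'\eta)^{-k}\delta\bigr)_+ .
\end{align*}
Multiplied by $\eta^k\delta p^{-k}$, this is $((h'\eta)^k/\delta)_+\lesssim\ell_+^k$. Also $D^{-1/2}\eta^k\delta\lesssim\ell_+^k$.
\end{proof}

\subsection{Decomposition into blocks}
Let $\mathsf P_m<\SL_m$ be the stabilizer of $e_1$. For $H=\SL_m$ or $H=\mathsf P_m$, the space $\SO_m(\bR)\backslash\GL_m^+(\bR)/H(\bZ)$ parametrizes lattices, respectively lattices with a marked primitive vector. In the first case we put $\alpha'=\alpha$. In the second, $\alpha'$ is $\alpha$ of the projection of the lattice along the marked vector.

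\begin{prop}\label{decomp}
Let $d/10\le m\le d$, and let $\phi$ be admissible on this space and supported where the covolume is $\asymp\delta\approx1$. If $H=\mathsf P_m$, assume also that the marked vector has length $\asymp\tau$ on the support, where $\tau\approx1$ and $\tau^m\lesssim1$. Suppose that $\phi$ has mean zero for each fixed value of the covolume (and of the length). Let $A$ be a sufficiently large absolute power of $K$. Then
\[
\phi(g)=\sum_{(\Phi,s)}c_{\Phi,s}\sum_{\gamma\in H(\bZ)}\Phi(g\gamma s^{-1})+O\bigl(D^{-10}+1_{\alpha'(g)\ge A}\bigr).
\]
The sum is over $\lesssim1$ blocks, $c_{\Phi,s}\lesssim\fm(\sigma)$, and $\sigma_1=\tau$ if $H=\mathsf P_m$.
\end{prop}

\begin{proof}
Let $s_0$ be the scalar matrix of determinant $\delta$ if $H=\SL_m$, and the matrix $\operatorname{diag}(\tau,\tau',\dots,\tau')$ of determinant $\delta$ otherwise. Up to rotation, each point of the support lies in $aH(\bR)s_0$ for a bounded diagonal matrix $a$ of the same shape as $s_0$. The construction below is linear in $\phi$. So we may carry $a$ along as a smooth parameter and work on $H(\bR)s_0$.

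First let $H=\SL_m$. Let $\sigma$ run over a net of bounded mesh in the increasing diagonal matrices of determinant $\delta$, and let $\chi\ge0$ be a wide bump function. By Lemma \ref{gon}(b), the function $\sum_\sigma\fm(\sigma)\sum_\gamma\chi(g\gamma\sigma^{-1})$ is admissible and $\gg1$. Dividing by it gives a partition of unity.

If $H=\mathsf P_m$, we use this partition for the projected lattice, with $\sigma'=(\sigma_2,\dots,\sigma_m)$ and $\sigma_1=\tau$. We refine it by a smooth partition of each coordinate $\ip{x_i}{x_1}/|x_1|^2\in\bR/\bZ$ of a basis $(x_i)$ into intervals of length $\asymp\sigma_i/\tau$. If $\sigma_i>\tau$, we use one interval, which winds around the circle and carries a weight $\asymp\tau/\sigma_i$. The centres of the intervals determine the first row of $s$.

In both cases we obtain
\[
\phi(g)=\sum_sc_s\sum_\gamma\Phi_s(g\gamma s^{-1})+\phi'(g),
\]
with $\lesssim1$ pairs $(\Phi_s,s)$ satisfying (i) and (ii). The function $\phi'$ is bounded and supported where $\alpha'\ge A$. For $H=\SL_m$ we have $c_s=\fm(\sigma)$. For $H=\mathsf P_m$, both $c_s\asymp\fm(\sigma')\prod_i\min(1,\tau/\sigma_i)$ and $\fm(\sigma)$ are $\approx\fm(\sigma')\min(1,\tau)^m$.

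Fix a bump function $\Phi_*$ of integral $1$ on the unimodular group $H(\bR)$, and let $I_s=\int\Phi_s$. Then $\Phi_s-I_s\Phi_*$ has integral zero. Join $s$ to $s_0$ by $\lesssim1$ steps $s'\to s''$ with $s's''^{-1}$ bounded. To do so, first shrink the off-diagonal entries to zero, and then move $\sigma$ along a geodesic. Along this path $\fm$ remains $\gtrsim c_s$. Each difference $\Phi_*(gs'^{-1})-\Phi_*(gs''^{-1})$ has the form $\Phi(gs'^{-1})$ with $\int\Phi=0$. After telescoping, the only term with nonzero integral is
\[
\Bigl(\sum_sc_sI_s\Bigr)\sum_\gamma\Phi_*(g\gamma s_0^{-1}).
\]
As $\phi$ has mean zero, $\sum_sc_sI_s=-\int\phi'\ll K^{O(m)}A^{2-m}$. By Lemma \ref{gon}(b) the sum over $\gamma$ is $\ll K^{O(m)}$. So this term is $O(D^{-10})$.

Finally, the Poincar\'e lemma with compact supports writes a function of integral zero on the connected group $H(\bR)$ as a divergence. This is a finite sum of derivatives of compactly supported functions along left-invariant vector fields, and the construction is linear with bounded loss of derivatives. The $E_{ab}$ with $a\ne b$ that lie in the Lie algebra of $H$ generate it, so only these fields are needed. We restore the left invariance by averaging over $H(\bR)\cap\SO_m(\bR)$. A derivative along $E_{ab}$ integrates to zero along $1+\bR E_{ab}$. Conjugating by a signed permutation matrix in $H(\bZ)$ gives $b=m$ and $a\le2$, and preserves (ii).
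\end{proof}

\subsection{Cutting a block}
Let $(\Phi,s)$ be a block of rank $m$, let $2\le r<m$, and put $I=\{1,\dots,r\}$ and $J=\{r+1,\dots,m\}$. Write
\[
g=\begin{pmatrix}g_I&g_IB\\0&g_J\end{pmatrix},\qquad s=\begin{pmatrix}s_I&s_IB^0\\0&\sigma_J\end{pmatrix},\qquad\fm(\sigma)=\fm_I\fm_J\fm_{IJ}.
\]
Here $\fm_I=\fm(\sigma_I)$, $\fm_J=\fm(\sigma_J)$, and $B^0$ vanishes outside its first row. Changing the last $m-r$ basis vectors by combinations of the first $r$ adds an integer matrix to $B$. Summing $\Phi(gs^{-1})$ over these changes gives, by Poisson summation,
\begin{equation}\label{cut}
\mathsf v\sum_{M\ne0}\Psi\bigl(g_Is_I^{-1},\,g_J\sigma_J^{-1},\,s_I^{-\top}M\sigma_J\bigr)\,e\bigl(\operatorname{tr}M^\top(B-B^0)\bigr),\qquad\mathsf v=\prod_{a\in I,\,b\in J}\frac{\sigma_b}{\sigma_a}.
\end{equation}
The function $\Psi$ is admissible, compactly supported in its first two arguments and rapidly decreasing in the third. The term $M=0$ is absent by (iii).

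The map $M\mapsto s_I^{-\top}M\sigma_J$ is triangular with diagonal entries $\sigma_b/\sigma_a$. Hence \eqref{cut} is $\ll\mathsf v/\fm_{IJ}$, and the terms whose third argument has norm $\gg E$ are negligible. In the same way,
\begin{equation}\label{modes}
\#\{\mathbf y\in\bZ^r:|s_I^{-\top}\mathbf y|\le E\ell\}\ll\prod_{a\in I}(1+E\ell\sigma_a)\lesssim\ell_+^r .
\end{equation}

\section{Proof of Theorem \ref{block}}\label{sec:proof}

From now on $r=\lfloor d/5\rfloor$, $k=r+1$ and $j=n-r$. Note that $j\ge2k$.

\subsection{Step I: A variance bound in the family of all lattices}

\begin{prop}\label{var}
Let $\phi$ be an admissible function on lattices of rank $r$ with a marked primitive vector of length $1$. Suppose that it has mean zero for each fixed covolume. Then, averaging over regular $W$ of rank $r$,
\[
\bE_W\Bigl|\sum_{v\in W}P(v)\phi(W_v,v)\Bigr|^2\lesssim D^{-1/2}R_r^2 .
\]
\end{prop}

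\begin{proof}
The lattices $W_v$ have covolume $\approx1$, in a fixed dyadic range. After inserting cutoffs we may apply Proposition \ref{decomp} with $H=\mathsf P_r$ and $\tau=1$. Lemma \ref{count} takes care of the error term. It remains to prove the bound, with an extra factor $\fm(\sigma)^{-2}$, for the sum $S(W)$ of $P(v)\Phi(gs^{-1})$ over all $v$ and all bases $g$ of $W_v$ starting with $v$.

Cut the block with $J=\{r\}$, and put $\ell=1/\sigma_r$. Then
\[
\mathsf v\approx\ell^{-r},\qquad\max(\ell,\ell^{-1})^r\lesssim\fm_{IJ}^{-1}.
\]
The first $r-1$ vectors of $g$ span $W'=W\cap u^\perp$, where $u\in W^*$ is primitive and $|u|\asymp\ell K^{1/2}$. The matrix $M$ is the coordinate vector $\mathbf y$ of a nonzero $y\in W'^*$. The phase $\operatorname{tr}M^\top B$ equals $\ip y{b'}$, with $b'$ as in Lemma \ref{border}. We may assume that $|s_I^{-\top}\mathbf y|\le E\ell$, so that $|y|\ll E\ell K^{1/2}$ and $\ip yv\lesssim1$.

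After separating $|u|$ and the embedding of $W'$, we are left with $|S(W)|\le\mathsf v\sum_u|\cL(W',b')|$, where
\[
\cL(W',b')=\sum_{v\in W'}\sum_{y\ne0}a(v,y)\,e(\ip y{b'}).
\]
Each $a(v,y)$ is a sum of bounded terms over the $\ll\fm_I^{-1}$ bases $g_I$. By Minkowski's inequality and \eqref{modes}, $\sum_y|a(v,y)|^2\lesssim\fm_I^{-2}\ell_+^r$. Lemma \ref{sieve} gives
\[
\bE_{b'}|\cL|^2\lesssim\fm_I^{-2}\ell_+^{2r}D^{-1/2}R_{r-1}^2 .
\]
Now apply Cauchy--Schwarz in $u$, then \eqref{balls} and Lemma \ref{border}:
\begin{align*}
\bE_W|S(W)|^2&\lesssim\ell^{-2r}\cdot D^{1/2}\ell_+^r\cdot D^{1/2}\ell^r\cdot\fm_I^{-2}\ell_+^{2r}D^{-3/2}R_r^2\\
&\lesssim\fm_I^{-2}\fm_{IJ}^{-2}D^{-1/2}R_r^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Step II: From sublattices of $\bZ^d$ to all lattices}
We turn to \eqref{blocksum}. We may assume that $\det\sigma\asymp1$, and we cut the block at $r$. The vector $v$ and lifts of the first $r$ vectors of $g$ span a primitive sublattice $V\subset\bZ^d$ of rank $k$. Its covolume is $\asymp\delta=K^{j/2}/\det\sigma_J$. Conversely, $(v,g)$ is determined by $V$, the vector $v\in V$, a basis $g_I$ of $V/v$, a basis $g_J$ of $\bZ^d/V$, and the integer translate of $B$. Here $\bZ^d/V$ is the projection of $\bZ^d$ to $V^\perp$, and $g_J$ is taken in the metric stretched by $K^{1/2}$. Since $\mathsf v\asymp(\det\sigma_J)^n$, we have
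\begin{equation}\label{mass}
\mathsf v\,\delta^dR_k\approx R_d .
\end{equation}

By Lemma \ref{gon} there are $\ll\delta^dA^{-r}$ lattices $V$ with $\alpha(V)\asymp A$. Each contains $\lesssim ADR_k$ vectors $v$, and each pair $(V,v)$ contributes $\ll\mathsf v/\fm(\sigma)$. Hence the $V$ with $\alpha(V)>K^{20}$ contribute $\ll\fm(\sigma)^{-1}D^{-1}R_d$ in total. We discard them. The remaining $V$ are regular.

We regard $M$ as an element of $(V^*\cap v^\perp)\otimes(\bZ^d/V)$. Let $\rho$ be its rank, so that $1\le\rho\le r$. Let $Z\subset\bZ^d/V$ be the primitive sublattice of rank $\rho$ that contains its image. Fix a reduced basis $z_1,\dots,z_\rho$ of each such $Z$. Then
\[
M=\sum_\nu y_\nu\otimes z_\nu,\qquad\operatorname{tr}M^\top B\equiv\sum_\nu\ip{y_\nu}{b_\nu}\pmod 1 .
\]
Here $Y=(y_\nu)$ is a linearly independent tuple in $V^*\cap v^\perp$, and $b_\nu\in V^*/V$ is the projection to $V_\bR$ of a lift of $z_\nu$.

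We fix $\rho$ and dyadic sizes $|z_\nu|\asymp K^{-1/2}\ell_\nu^{-1}$. Let $\mathbf y_\nu$ and $\mathbf z_\nu$ be the coordinate vectors with respect to $g_I$ and $g_J$. The third argument of $\Psi$ in \eqref{cut} is
\[
\sum_\nu\bigl(\ell_\nu^{-1}s_I^{-\top}\mathbf y_\nu\bigr)\bigl(\ell_\nu\sigma_J\mathbf z_\nu\bigr)^\top .
\]
The vectors $\ell_\nu\sigma_J\mathbf z_\nu$ are bounded and have Gram determinant $\gg1$. So, up to a negligible error, we may assume that
\begin{equation}\label{ybound}
|s_I^{-\top}\mathbf y_\nu|\le E\ell_\nu,\qquad\text{and hence}\qquad|y_\nu|\ll E\ell_\nu K^{1/2}.
\end{equation}

We need two estimates for the $\ell_\nu$. The wedge product of the $\mathbf z_\nu$ is a nonzero integer vector and $\sigma$ is moderate, so any subproduct of the $\ell_\nu$ is $\lesssim1$. The same argument applies to the $\mathbf y_\nu$ with $\ell_\nu<1$, since $s_I$ is triangular. It gives a set $S\subset I$ with $|S|\le\rho$ and $\prod_\nu(\ell_\nu^{-1})_+\le E^\rho\prod_{a\in S}\sigma_a$. We also have $\fm_{IJ}^{-1}\ge\prod_{a\in S}\prod_{b\in J}\sigma_a/\sigma_b$. Therefore
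\begin{equation}\label{ell}
\prod_\nu\max(\ell_\nu,\ell_\nu^{-1})\lesssim1,\qquad\prod_\nu(\ell_\nu^{-1})_+^j\ll K^{O(\rho)}\fm_{IJ}^{-1}.
\end{equation}
In particular there are $\lesssim1$ choices for the dyadic sizes.

Next we fix the first coordinate of each $\mathbf y_\nu$, at the cost of a factor $K^{O(\rho)}$. The phase $e(-\operatorname{tr}M^\top B^0)$ then depends only on $g_J$ and $Z$. We separate $g_J\sigma_J^{-1}$, the vectors $\ell_\nu\sigma_J\mathbf z_\nu$ and the embedding of $V$. This takes $O(d^2)$ derivatives, each costing at most a factor $E$. There are $\ll\fm_J^{-1}$ bases $g_J$ for each $V$. So it remains to bound $K^{O(\rho)}\mathsf v\,\fm_J^{-1}\sum_{V,Z}|\cL(V,b)|$, where
\begin{align}
\cL(V,b)&=\sum_{v\in V}P(v)\sum_Y\psi(v,Y)\,e\Bigl(\sum_\nu\ip{y_\nu}{b_\nu}\Bigr),\notag\\
\psi(v,Y)&=\sum_{g_I}e\Bigl(\frac{h\ip{x_1}v}D\Bigr)\Psi_1\bigl(g_Is_I^{-1};\mathbf y_1,\dots,\mathbf y_\rho\bigr).\label{psi}
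\end{align}
Here $\Psi_1$ is admissible and compactly supported in its first argument, uniformly in the $\mathbf y_\nu$, and it vanishes unless \eqref{ybound} holds. The point is that $\cL$ depends only on the isometry class of $V$ and on $b=(b_\nu)$.

The preimage of $Z$ in $\bZ^d$ is a primitive sublattice of rank $k+\rho$ and covolume $\asymp\delta K^{-\rho/2}\prod_\nu\ell_\nu^{-1}$. Its Gram matrix is determined by the class of $V$, by $b$, and by the numbers $\ip{z_\nu}{z_{\nu'}}$. These numbers are determined modulo $1$ by $b$, so by \eqref{ell} there are $\ll K^{O(\rho)}$ choices for them. Lemma \ref{siegel} now gives
\begin{align*}
\sum_{V,Z}|\cL|&\ll K^{O(\rho)}\Bigl(\delta K^{-\rho/2}\prod_\nu\ell_\nu^{-1}\Bigr)^{j-\rho-1}\delta^{k+1+2\rho}\,\bE_V\bE_b|\cL|\\
&\ll K^{\rho^2/2+O(\rho)}\,\delta^d\prod_\nu\ell_\nu^{-j}\;\bE_V\bE_b|\cL| .
\end{align*}
In the last step we used $k+j=d$, $\delta\approx K^{j/2}$ and \eqref{ell}.

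We claim that
\begin{equation}\label{claim}
\bE_V\bE_b|\cL|\ll K^{O(\rho)}\,\fm_I^{-1}R_k\,D^{-\max(\rho,2)/4}\prod_\nu(\ell_\nu)_+^{2k}.
\end{equation}
Assume this for the moment. Since $j\ge2k$, we have $\prod_\nu\ell_\nu^{-j}(\ell_\nu)_+^{2k}\ll K^{O(\rho)}\fm_{IJ}^{-1}$ by \eqref{ell}. In view of \eqref{mass}, the modes of rank $\rho$ contribute
\[
\ll\fm(\sigma)^{-1}R_d\,K^{\rho^2/2+O(\rho)-n\max(\rho,2)/4}
\]
to \eqref{blocksum}. For $1\le\rho\le d/5$ and large $d$ the exponent of $K$ is at most $-n/2+O(1)$. So \eqref{claim} implies Theorem \ref{block}.

\subsection{Step III: Modes of rank at least two}
By Lemma \ref{gon}(b), Minkowski's inequality and \eqref{modes},
\[
\sum_Y|\psi(v,Y)|^2\ll K^{O(\rho)}\fm_I^{-2}\prod_\nu(\ell_\nu)_+^r .
\]
Lemma \ref{sieve} gives $\bE_b|\cL|^2\ll K^{O(\rho)}\fm_I^{-2}R_k^2D^{-\rho/2}\prod_\nu(\ell_\nu)_+^{2k}$. This proves \eqref{claim} for $\rho\ge2$.

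\subsection{Step IV: Modes of rank one}
Let $\rho=1$ and drop the index $\nu$. Write $y=h'y_0$ with $y_0$ primitive and $h'\ge1$. At a cost $\lesssim1$ we fix $h'$ and the dyadic size $\ell_0$ of $|s_I^{-\top}\mathbf y_0|$. Then $|y_0|\asymp\ell_0K^{1/2}$, where $\ell_0\approx1$ and $h'\ell_0\ll E\ell$.

All restrictions made so far concern integer coordinates, which do not change when the metric is deformed. Hence \eqref{psi} defines $\psi$ on the space of all real lattices $V_v$ with marked $v$ and $y_0$. By Lemma \ref{gon}(b), the function $\fm_I\psi$ is admissible up to a factor $(1+|h|\sigma_1)^N$. We choose $\epsilon$ so small that this factor is $\ll K$.

A point of this space is given by the hyperplane lattice $W=V\cap y_0^\perp$, the vector $v\in W$, the length $|y_0|$, and the point $b'\in W_\bR/W$ defined before Lemma \ref{border}. Write $\psi=\psi_1+\psi_2+\psi_3$ as follows. The function $\psi_2+\psi_3$ is the average of $\psi$ over $b'$. The function $\psi_3$ is the further average over all pairs $(W_v,v)$ of the given covolume. Let $\cL_i$ be the corresponding parts of $\cL$, and put $c_i(y_0)=\sum_{v\in W}P(v)\psi_i$.

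For fixed $V$, the function $\fm_I\psi_3$ is an admissible function of $|y_0|/(\ell_0K^{1/2})$. So Lemma \ref{circle}(a), with $t=0$, proves \eqref{claim} for $\cL_3$.

For $i=1,2$ we separate $|y_0|$ and the embedding of $W$, and show that
\begin{equation}\label{second}
\bE_W\bE_{b'}|c_i|^2\lesssim\fm_I^{-2}\ell_+^kD^{-1/2}R_r^2 .
\end{equation}
For $i=2$ this is Proposition \ref{var}. For $i=1$, expand
\[
\psi_1=\sum_{0\ne y'\in W^*}a(v,y')\,e(\ip{y'}{b'}).
\]
Translating $b'$ by $x\in W_\bR$ deforms $V_v$ by a linear map of size $\asymp\ell_0\|x\|$, where $\|\cdot\|$ is the norm of $V_v$. So the terms in which $y'$ has dual norm exceeding $E\ell_0$ are negligible. The others satisfy $|y'|\ll E\ell_0K^{1/2}$ and $\ip{y'}v\lesssim1$. By Parseval, $\sum_{y'}|a(v,y')|^2\lesssim\fm_I^{-2}$. Lemma \ref{sieve} for $W$ gives \eqref{second}, because $(\ell_0)_+^k\lesssim\ell_+^k$.

Finally we combine \eqref{ls1}, Lemma \ref{border} and \eqref{second}:
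\begin{align*}
\bE_V\bE_b|\cL_i|^2&\lesssim\ell_+^k\,\bE_V\sum_{y_0}|c_i(y_0)|^2\\
&\lesssim\ell_+^k\cdot D^{1/2}\ell_+^k\cdot\fm_I^{-2}\ell_+^kD^{-1/2}R_r^2\approx\fm_I^{-2}\ell_+^{3k}D^{-1}R_k^2 .
\end{align*}
This proves \eqref{claim} for $\rho=1$, and with it Theorem \ref{block}.\qed

\section{Deducing Theorem \ref{main} from Theorem \ref{block}}\label{sec:deduce}

Separating the direction, we may assume that $F=P\otimes f$ with $f$ admissible. We have the classical bound $|\bS^{d-1}(D)|\gg R_d$ for $d\ge5$, and Lemma \ref{circle}(c) handles constant $f$. So it suffices to prove, for $f$ of mean zero, that
\begin{equation}\label{goal}
\sum_vP(v)f([\Delta_v])\lesssim D^{-1/2}R_d .
\end{equation}

\subsection{Expansion along the torus}
Put $L=\bZ^d/v$. If $\xi\in L$ is the image of $x\in\bZ^d$, let $\vartheta(\xi)=\ip xv/D$ modulo $1$. The pairing of $\xi$ with the marked point of the grid is $\ip xw-\ip xv/D\equiv-\vartheta(\xi)$. Hence
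\[
f([\Delta_v])=f_0(L)+\sum_{h\ge1}\ \sum_{\xi\in L\text{ primitive}}f_h(L,\xi)\,e(h\vartheta(\xi)).
\]
Here $f_0$ is admissible of mean zero. The functions $f_h$ and their derivatives decrease rapidly with $h|\xi|$.

For $f_0$, the bound \eqref{goal} follows from Proposition \ref{decomp} with $H=\SL_n$, Theorem \ref{block} with $h=0$, and Lemma \ref{count}(b). Note that the coefficients $c_{\Phi,s}$ cancel the factor $\fm(\sigma)^{-1}$.

The double sum converges absolutely and is $\ll\alpha(L)$ by Lemma \ref{gon}(a). By Lemma \ref{count}(b) we may discard the terms with $h|\xi|\gg D^{\epsilon/2}$, which are negligible, and those with $|\xi|\ll K^{-C_1}$, which force $\alpha(L)\geq K^{C_1}$. We insert a smooth dyadic partition $|\xi|\asymp\tau$. This leaves $\lesssim1$ pairs $(h,\tau)$. They satisfy $\tau\approx1$ and $h\tau\le D^\epsilon$, and also $\tau^n\le K$ if $\epsilon$ is small enough.

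Write each piece of $f_h$ as $\phi(L,\xi)+G(|\xi|/\tau)$, where $\phi$ has mean zero for each value of $|\xi|$. Apply Proposition \ref{decomp} to $\phi$ with $H=\mathsf P_n$. Summing over $\xi$ and over $\mathsf P_n(\bZ)$ amounts to summing over all bases of $L$, so Theorem \ref{block} applies to each block. As for the error term, there are $\lesssim\alpha(L)$ vectors $\xi$, and $\alpha'\ge A$ implies $\alpha(L)\gtrsim A$. Hence Lemma \ref{count}(b) applies once $A$ is large enough. This proves \eqref{goal} for the contribution of $\phi$.

\subsection{The remaining term}
We are left with
\[
\sum_{\xi\text{ primitive}}G(|\xi|/\tau)e(h\vartheta(\xi))=\sum_{l\ge1}\mu(l)\sum_{\xi\in L}G(l|\xi|/\tau)e(hl\vartheta(\xi)).
\]
The terms with $l\ge A$ are $\lesssim\alpha(L)^2$ in total, and they vanish unless $\alpha(L)\gtrsim A$. So by Lemma \ref{count}(b) we may fix $l\lesssim1$. Put $\eta_1=lK^{1/2}/\tau$, and let $\widehat G$ be the radial Fourier transform of $G$ in dimension $n$. By Poisson summation the inner sum equals
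\[
(\tau/l)^n\sum_{u\in\bZ^d,\ \ip uv=hl}\widehat G(|u_\perp|/\eta_1),\qquad|u_\perp|^2=|u|^2-(hl)^2/D .
\]
We note that
\begin{equation}\label{last}
(\tau/l)^n\lesssim1,\qquad(\tau/l)^n\eta_1^d\lesssim D^{1/2},\qquad\int_0^\infty\widehat G(\varrho)\varrho^{d-2}\,d\varrho=0 .
\end{equation}
The last identity holds because $G(0)=0$.

The terms with $|u|>E\eta_1$ are negligible. By Lemma \ref{count}(a), the number of remaining pairs $(u,v)$ is $\lesssim\eta_1^dD^{-1/2}R_d$. So replacing $|u_\perp|$ by $|u|$ changes the sum over $v$ by $\lesssim D^{-1}R_d$.

Write $u=l'y$ with $y$ primitive and $l'\mid hl$. Insert a smooth dyadic partition $|y|\asymp\eta$, with $1\le\eta\ll E\eta_1/l'$, and apply Lemma \ref{circle}(b) with $t=hl/l'$. By \eqref{last}, the error terms contribute $\lesssim D^{-1/2}R_d$. The main terms add up to $\mathfrak c\int\widehat G(l'\varrho/\eta_1)\varrho^{d-2}d\varrho=0$, except for a negligible tail and the range $\varrho\le1$. That range contributes $O(|\mathfrak c|)\lesssim D^{-1/2}R_d$. This proves \eqref{goal}. As $K^{O(1)}=D^{O(1/d)}$ with an absolute constant, Theorem \ref{main} follows.\qed

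\section{Proof of Theorem \ref{lower}}\label{sec:lower}

Here $d\ge4$ is arbitrary. Let $X$ be large, and put $Q=X^{1/(2d+2)}$.

\subsection{The test functions}
Fix $G\in C_c^\infty((1,2))$ with $G=1$ on $[1.1,1.2]$ and $\int_{\bR^n}G(|u|^2)\,du=0$. For $X<D\le2X$ put $\varrho=(Q/K)^{1/2}$. On unimodular lattices $\Lambda$ of rank $n$ define
\[
g_D(\Lambda)=\sum_{u\in\Lambda\text{ primitive}}G(|u|^2/\varrho^2).
\]
Convolve the indicator function of $\{\lambda_2\ge4\varrho\}$ with a fixed bump function on $\SL_n(\bR)$. This gives a rotation invariant $\chi_D$ with bounded derivatives, equal to $1$ where $\lambda_2\ge8\varrho$ and to $0$ where $\lambda_2\le2\varrho$. Where $\chi_D\ne0$, at most one pair $\pm u$ contributes to $g_D$. Hence $f_D=\chi_Dg_D$ satisfies $\|f_D\|_{C^N}\ll_N1$ for all $N$.

The difference $f_D-g_D$ is $\ll$ the number of linearly independent pairs of vectors of length at most $8\varrho$. Siegel's mean value formula \cite{Si2}, for one and for two vectors, gives $\int g_D=0$ and $\int f_D\ll\varrho^{2n}=Q^n/D$. Moreover, there are $\ll Q^dX^{(n-1)/2}$ triples $(u,u',v)$ in $\bZ^d$ with $u,u'$ independent of length at most $8Q^{1/2}$, with $|v|^2\le2X$, and with $v\perp u,u'$.

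Put $\mathcal E(D)=|\bS^{d-1}(D)|\,(\tilde\nu_D(f_D)-\mathsf m(f_D))$, or $\mathcal E(D)=0$ if the sphere has no primitive points. For a prime $q\in[1.1Q,1.2Q]$ and $a$ prime to $q$, these remarks give
\begin{align*}
S(a/q)&:=\sum_{X<D\le2X}\mathcal E(D)e(aD/q)\\
&=\sum_{u\in\bZ^d\text{ primitive}}G\Bigl(\frac{|u|^2}Q\Bigr)\sum_{\substack{v\in\Lambda_u\text{ primitive}\\X<|v|^2\le2X}}e\Bigl(\frac{a|v|^2}q\Bigr)+O\bigl(Q^dX^{(n-1)/2}\bigr).
\end{align*}

\subsection{Gauss sums}
Let $\mathfrak G(a,u)$ be the average of $e(a|v|^2/q)$ over $v\in\Lambda_u/q\Lambda_u$. By M\"obius inversion and counting lattice points in residue classes, the inner sum is
\[
c_dX^{n/2}|u|^{-1}\bigl(\mathfrak G(a,u)+O(q^{-n})\bigr)+O\bigl(qX^{(n-1)/2}\bigr),\qquad c_d>0 .
\]
As $n\ge3$ and $X^{1/2}=Q^{d+1}$, we obtain
\[
S(a/q)=c_dX^{n/2}\Bigl(\sum_uG(|u|^2/Q)\,|u|^{-1}\mathfrak G(a,u)+O(Q^{-1})\Bigr).
\]

Let $\chi_q$ be the Legendre symbol. If $|u|^2\ne q$, then $q\nmid|u|^2$ and $\Lambda_u$ is nondegenerate modulo $q$. In this case $\mathfrak G(a,u)=\chi_q(a)^n\mathfrak G(1,u)$. If $|u|^2=q$, the radical of $\Lambda_u$ modulo $q$ is spanned by $u$, and by Witt's theorem the quotient does not depend on $u$. In this case $\mathfrak G(a,u)=\varepsilon_q\chi_q(a)^{n-1}q^{-(n-1)/2}$, where $|\varepsilon_q|=1$ and $\varepsilon_q$ is independent of $u$.

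There are $\gg q^{d/2-1}$ vectors with $|u|^2=q$. The characters $\chi_q^n$ and $\chi_q^{n-1}$ are orthogonal. Hence the average over $a$ of $\chi_q(a)^{n-1}S(a/q)$ is $\gg X^{n/2}Q^{-1/2}$ in absolute value, and so $\sum_a|S(a/q)|^2\gg X^n$.

Sum over $q$ and apply the classical large sieve inequality \cite[Theorem 7.7]{IK}. Together with the hypothesis and the bound $|\bS^{d-1}(D)|\ll D^{d/2-1+o(1)}$, this gives
\[
\frac{X^nQ}{\log Q}\ll X\sum_{X<D\le2X}|\mathcal E(D)|^2\ll X^{n+1-2\kappa+o(1)} .
\]
Therefore $1-2\kappa\ge\frac1{2d+2}$, as claimed.\qed

\end{document}
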